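\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,xspace,thm-restate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GFO}{\textrm{\upshape GFO}\xspace}
\newcommand{\GNFO}{\textrm{\upshape GNFO}\xspace}
\newcommand{\GFP}{\textrm{\upshape GFP}\xspace}
\newcommand{\GNFP}{\textrm{\upshape GNFP}\xspace}
\newcommand{\UNFP}{\textrm{\upshape UNFP}\xspace}
\newcommand{\GNTC}{\textrm{\upshape GNTC}\xspace}
\newcommand{\GNSO}{\textrm{\upshape GNSO}\xspace}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\otp}{\mathsf{otp}}
\newcommand{\NO}{\mathsf{NO}}
\newcommand{\bind}{\mathsf{BIND}}
\newcommand{\Goal}{\mathit{Goal}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Craig Interpolation for Guarded Logics with Recursion}
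\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there is a decidable logic with Craig interpolation that contains the guarded-negation fragment together with guarded transitive closure and guarded disjunctive Datalog. The logic, \GNSO, is the least one with interpolation that contains the latter and is closed under the guarded connectives. Uniform interpolation, on the other hand, fails in every decidable extension of the guarded fragment.
\end{abstract}

\section{Background}

\noindent\textbf{Guarded Logics with Recursion ~~}
The guarded fragment (\GFO)~\cite{ABN} and the guarded-negation fragment (\GNFO)~\cite{BCS} remain decidable when recursion is added to them. One can add least fixed points, which gives \GFP~\cite{GW} and \GNFP~\cite{BCS}, fixed points with parameters~\cite{BBV16}, or transitive closure over guarded tuples, which gives \GNTC~\cite{FFN}. Rule languages offer a further option. Guarded forms of disjunctive Datalog capture ontology-mediated queries, and their complements make up the logic GMSNP~\cite{BCLW}, which generalizes Feder and Vardi's MMSNP~\cite{FV}.

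\medskip\par\noindent\textbf{Interpolation and Recursion ~~}
An \emph{interpolant} for an entailment $\varphi\models\psi$ is a formula $\vartheta$ with $\varphi\models\vartheta\models\psi$ whose relation symbols and free variables are common to $\varphi$ and $\psi$. A logic has the \emph{Craig Interpolation Property} (CIP) if it contains an interpolant for each of its entailments. Without recursion the situation is well understood: \GFO lacks CIP~\cite{HM} and \GNFO has it~\cite{BBC}.

With recursion, the known positive results concern logics that negate only formulas with at most one free variable. They include the modal $\mu$-calculus~\cite{DH}, PDL and converse PDL~\cite{PDL,CPDL}, and unary-negation fixed-point logic (\UNFP)~\cite{BCV15}. None of these contains \GFO. Once guards are allowed, interpolation breaks down: some entailment between \GFP-sentences has no interpolant even in \GNFP~\cite[Prop.~6.5]{BBV19}. That example involves only reachability. Its premise forces a cycle through every marked element.

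\medskip\par\noindent\textbf{Can the Failure Be Repaired? ~}
To \emph{repair} interpolation~\cite{ABM} is to pass to a larger logic that has it. Ten Cate and Comer~\cite{CC23,CC25} proved that the least repair of \GFO is \GNFO, whereas every repair of the two-variable fragment is undecidable. Their work does not treat recursion, and it leaves the following question.

\begin{quote}
\emph{Is there a decidable logic with CIP that contains \GFO together with guarded recursion, if only in the form of guarded transitive closure?}
\end{quote}

We know of no earlier example of such a logic. We give one, which we call \GNSO (see Table~\ref{tab}). It covers every guarded least fixed point whose recursion does not pass through a negation. It does not cover all of \GFP, and we do not settle the question for that logic.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
 & contains \GFO & recursion & CIP\\ \hline
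\GFO & yes & no & no\\
\GNFO & yes & no & yes\\
\UNFP & no & yes & yes\\
\GFP, \GNFP & yes & yes & no\\
\GNSO (this paper) & yes & yes & yes\\ \hline
\end{tabular}
\smallskip
\caption{Some decidable logics. Containment refers to sentences.}
\label{tab}
\end{table}

\medskip\par\noindent\textbf{Sources of the Method ~~}
Our starting point is the pair of ideas behind~\cite{CC23}, which in turn builds on~\cite{C05}. First, a free variable can be traded for a unary predicate that names its value. Second, a logic with CIP must express any property that it can define both with existentially and with universally quantified extra predicates. In~\cite{CC23} these ideas bound a repair from below. We use them for that purpose too, but we also use the first one to \emph{construct} the repair. Naming variables one at a time turns each negation-free formula into finitely many highly symmetric structures. Both interpolation and decidability are proved from these structures.

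That second-order sentences closed under homomorphisms can be described by $\omega$-categorical structures is known, both for GMSNP~\cite{BKS} and for guarded second-order logic in general~\cite{BKR21}. We need an explicit construction that also admits a translation back into formulas, and we use iterated Boolean powers. Deciding a property by making a colouring canonical is the method of~\cite{BPT}. It was applied to containment of GMSNP sentences in~\cite{BPR}. The Ramsey theorem we need is that of Graham and Rothschild~\cite{GR}, used much as for ordered Boolean algebras in~\cite{KPT}. Amalgamating two models along guarded tuples is the usual route to interpolation in guarded logics~\cite{HM,BBC}.

\section{Repairing Interpolation for Guarded Recursion}

Signatures are finite and relational, with no constants or nullary symbols. Structures are nonempty and may be infinite. A \emph{guard} for a formula is a relational atom or an equality that contains all its free first-order variables. \emph{Guarded-negation second-order logic} (\GNSO) has the grammar
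\begin{align*}
\varphi ::={}& \top\mid\bot\mid R(\ov x)\mid x=y\mid \varphi\land\varphi\mid\varphi\lor\varphi\mid\exists x\varphi\\
&\mid\alpha\land\neg\varphi\mid \alpha\land X(\ov x)\mid\alpha\land\neg X(\ov x)\mid\forall X\varphi .
\end{align*}
Here $X$ is a second-order variable of positive arity, and $\alpha$ is a guard for the conjunct that follows it. There are two restrictions:
\begin{itemize}
\item second-order variables may not be used in guards;
\item in $\alpha\land\neg\varphi$, no second-order variable is free in $\varphi$.
\end{itemize}
The quantifier $\forall X$ ranges over all relations. Unless we say otherwise, formulas have no free second-order variables. We omit guards of the form $x=x$. A formula is \emph{positive} if it is built without the rule $\alpha\land\neg\varphi$. Thus positive formulas may contain the literals $\neg X(\ov x)$.

Without the last three rules, this is \GNFO. With them we can, for instance, say that an $R$-path leads from $x$ to $y$:
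\begin{multline*}
\forall X\big(X(y)\lor\exists z(R(x,z)\land\neg X(z))\\
{}\lor\exists zz'(X(z)\land R(z,z')\land\neg X(z'))\big).
\end{multline*}

We need two more notions. A formula $\psi(\ov z)$ is \emph{self-guarded} if it implies $\exists\ov u\beta$ for some atom $\beta$ containing $\ov z$. A \emph{guarded disjunctive Datalog query} is given by finitely many rules
\[\alpha\land\beta_1\land\dots\land\beta_m\to\gamma_1\lor\dots\lor\gamma_n\qquad(n\geq1).\]
In each rule, $\alpha$ is an input atom containing all the variables, the $\beta_i$ are arbitrary atoms, and the $\gamma_j$ are atoms over auxiliary relations. One auxiliary relation is called $\Goal$. The query holds of $\ov a$ if $\Goal(\ov a)$ is true in every expansion that satisfies the rules.

\begin{proposition}\label{prop:contains}
\GNSO is closed under substitution of self-guarded formulas for relation symbols. It expresses all guarded disjunctive Datalog queries. It also expresses the extension of \GNFO by guarded least fixed points, with arbitrary first-order parameters, in which no negated subformula has a free fixed-point variable. In particular, it contains \GNTC.
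\end{proposition}

Our main result answers the question above.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
\GNSO has CIP, and entailment between \GNSO-formulas is decidable.
\end{restatable}

It follows that interpolants can be computed, by searching through all formulas. The proof occupies Appendices~\ref{app:cip} and~\ref{app:dec}. It rests on the following correspondence between positive formulas and \emph{templates}. These are certain countable structures with finite descriptions, defined in Appendix~\ref{app:templates}. We write $A\to D$ if there is a homomorphism from $A$ to $D$.

\begin{restatable}{proposition}{proptemplates}\label{prop:templates}
Let $A$ range over countable structures.
\begin{enumerate}
\item From a positive formula $q(x_1,\dots,x_n)$ one can compute a finite set $\cD$ of templates, with extra unary predicates $P_1,\dots,P_n$, such that $A\not\models q(\ov a)$ if and only if $(A,\{a_1\},\dots,\{a_n\})\to D$ for some $D\in\cD$.
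\item For every template $D$, some positive sentence holds in exactly those $A$ with $A\not\to D$.
\end{enumerate}
\end{restatable}

Our second result says that, once disjunctive rules are admitted, no smaller logic will do. Here $L$ may be any abstract logic in the sense of~\cite{CC25}. It \emph{expresses} a formula if it has an equivalent one with no further symbols or free variables.

\begin{restatable}{theorem}{thmleast}\label{thm:least}
Let $L$ be a logic such that
\begin{enumerate}
\item $L$ expresses $\top$, $\bot$, all atoms and all guarded disjunctive Datalog queries,
\item $L$ is closed under $\land$ and $\lor$, and under forming $\alpha\land\neg\varphi$ and $\exists\ov x(\alpha\land\varphi)$ for guards $\alpha$ of $\varphi$,
\item $L$ is closed under self-guarded substitution, and
\item $L$ has CIP.
\end{enumerate}
Then $L$ expresses every \GNSO-formula.
\end{restatable}

By Proposition~\ref{prop:contains} and Theorem~\ref{thm:main}, \GNSO itself meets these conditions, so it is the least logic that does. The proof is in Appendix~\ref{app:least}.

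We note two limitations. First, our decision procedure is not elementary. This cannot be avoided, because the nested monadic queries of~\cite{BKR15} translate directly into \GNSO and their containment problem is non-elementary. Second, \GNSO cannot express well-foundedness, which is why it does not contain \GFP. Indeed, every satisfiable \GNSO-sentence holds in some template (Appendix~\ref{app:dec}). By Lemma~\ref{lem:hom}(2), a template in which every element has an $R$-successor contains an $R$-path that is infinite in both directions.

\section{Uniform Interpolation Cannot Be Repaired}

A logic has \emph{uniform interpolation} if the interpolant can be chosen independently of the conclusion. That is, for every sentence $\varphi$ and every part $\sigma$ of its signature, $\varphi$ entails a $\sigma$-sentence $\vartheta$ which in turn entails every consequence of $\varphi$ that shares only symbols from $\sigma$ with $\varphi$. This property is known to fail for guarded and unary-negation logics, in some cases even if $\vartheta$ may be taken from guarded second-order logic~\cite[Sec.~6]{BBV19}. No choice of a larger logic helps.

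\begin{restatable}{theorem}{thmuniform}\label{thm:uniform}
Let $L$ be a logic with uniform interpolation that expresses all \GFO-sentences. Then there is an $L$-sentence $\vartheta$ such that it is undecidable whether a given \GFO-sentence entails $\vartheta$.
\end{restatable}

So if \GFO translates effectively into $L$, entailment in $L$ is undecidable. In particular, Theorem~\ref{thm:main} cannot be strengthened to uniform interpolation. The proof is in Appendix~\ref{app:uniform}.

\appendices

\section{Basic Properties of \GNSO}

\begin{proof}[Proof of Proposition~\ref{prop:contains}]
\emph{Substitution.} Suppose $\psi(\ov z)$ implies $\exists\ov u\beta(\ov z,\ov u)$. Where $R(\ov y)$ guards a conjunct $\lambda$, replace $R(\ov y)\land\lambda$ by $\psi(\ov y)\land\exists\ov u(\beta(\ov y,\ov u)\land\lambda)$. Elsewhere, replace $R(\ov y)$ by $\psi(\ov y)$.

\emph{Datalog.} A rule is violated exactly when its body and the negations of its head atoms hold of some tuple. This is a positive formula, since the atom $\alpha$ guards all literals. Any model of the rules remains one if we shrink $\Goal$ to the tuples that match a head atom $\Goal(\ov z')$ of some rule whose guard $\alpha(\ov z)$ is true. So the query holds of $\ov x$ if and only if, for all values of the auxiliary relations, either a rule is violated or one of the formulas $\exists\ov z(\alpha(\ov z)\land\Goal(\ov z')\land\ov z'=\ov x)$ holds.

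\emph{Fixed points.} Let $\beta(\ov z)$ be a possibly existentially quantified atom. A least fixed point is the intersection of the pre-fixed points, so $[\mathrm{lfp}\,X\ov z.\,\beta\land\psi](\ov y)$ is equivalent to
\[\forall X\big((\beta(\ov y)\land X(\ov y))\lor\exists\ov z(\beta(\ov z)\land\neg X(\ov z)\land\psi')\big),\]
where $\psi'$ has $\beta(\ov u)\land X(\ov u)$ in place of each $X(\ov u)$. Moving each literal under the quantifiers of $\beta$ makes it guarded.

Finally, \GNTC takes closures of formulas $\rho(\ov u,\ov v)$ that include one guard for $\ov u$ and one for $\ov v$. The tuples reachable from $\ov x$ in at least one step form the least fixed point of $\rho(\ov x,\ov v)\lor\exists\ov u(X(\ov u)\land\rho(\ov u,\ov v))$, which is guarded and has parameter $\ov x$.
\end{proof}

\begin{lemma}\label{lem:prenex}
Let $q(\ov x)$ be positive.
\begin{enumerate}
\item One can compute an equivalent second-order formula $\forall\ov S\exists\ov y\chi$, where $\chi$ is built with $\land,\lor$ from atoms and negated second-order atoms. This also holds if $q$ has free second-order variables.
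\item $q$ is preserved under homomorphisms. If $A\models q(\ov a)$, then $q(\ov a)$ holds in a finite substructure of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pull the quantifiers to the front. Use the equivalence of $\exists y\forall X\psi$ with $\forall X'\exists y\psi'$, where $\psi'$ has $X'(y,\ov z)$ in place of $X(\ov z)$.

For (2), let $h:A\to B$ and $A\models q(\ov a)$. Given relations $\ov S$ on $B$, take a witness $\ov y$ in $A$ for their preimages under $h$. Its image is a witness in $B$. Next, suppose every finite substructure containing $\ov a$ carries relations $\ov S$ satisfying $\forall\ov y\neg\chi$. Then so does $A$, by propositional compactness.
\end{proof}

Hence each positive formula is equivalent to a countable disjunction of conjunctive queries. By induction on the nesting of negations, each \GNSO-formula is equivalent to a formula of $L_{\omega_1\omega}$. By the L\"owenheim--Skolem theorem for that logic, entailments can be tested on countable structures. \emph{Up to the end of Appendix~\ref{app:dec}, all structures are countable.}

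We write $U(z)$ for $z=z$ and treat $U$ as a relation symbol that belongs to every signature and always denotes the domain. A \emph{fact} of a structure is a pair $(R,\ov b)$ such that $R(\ov b)$ holds. In particular, every element gives a fact.

\begin{definition}
A \emph{theory} consists of one \emph{denial} $\neg p$, where $p$ is a positive sentence, and finitely many \emph{demands} $\forall\ov z(R(\ov z)\to r(\ov z))$, where $r$ is positive and the variables $\ov z$ are distinct.
\end{definition}

\begin{lemma}\label{lem:normal}
From a formula $\varphi$ one can compute a theory $\Theta_\varphi$ and a positive formula $\varphi^\circ$, using fresh symbols, such that every structure expands to a model of $\Theta_\varphi$, and $\varphi\leftrightarrow\varphi^\circ$ holds in all models of $\Theta_\varphi$.
\end{lemma}

\begin{proof}
We may assume that each negation has a guard $R(\ov z)$ with distinct variables, possibly with $R=U$. For this, replace repeated variables in a guard by new ones, which are quantified and equated outside the negation. Also replace $x=y\land\neg\psi(x,y)$ by $x=y\land(U(x)\land\neg\psi(x,x))$.

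Start with $p=\bot$. Replace an innermost $R(\ov z)\land\neg\psi$ by $R(\ov z)\land N(\ov z)$, with $N$ fresh. Add the disjunct $\exists\ov z(N(\ov z)\land\psi)$ to $p$, and add the demand $\forall\ov z(R(\ov z)\to N(\ov z)\lor\psi)$. These force $N\leftrightarrow\neg\psi$ on $R$, and they hold when $N$ is interpreted as $R\land\neg\psi$. Repeat until the formula is positive.
\end{proof}

\section{Proof of Proposition~\ref{prop:templates}}\label{app:templates}

\begin{definition}
A \emph{space} is a countable set in which each nonempty tuple has a \emph{type} $\tp$ and an \emph{ordered type} $\otp$. Spaces are generated as follows.
\begin{itemize}
\item Every finite nonempty set is a space, with $\tp(\ov a)=\otp(\ov a)=\ov a$.
\item If $M$ and $N$ are spaces, so is $M\times N$. The (ordered) type of a tuple is the pair of the (ordered) types of its two projections.
\item If $M$ is a space, so is $M^\sharp$. Its elements are the functions $f:[0,1)\to M$ that, for some $n$, are constant on each interval $[i/n,(i+1)/n)$. We put
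\[\tp(\ov f)=\{\tp(\ov f(s)) : s\in[0,1)\}.\]
The ordered type $\otp(\ov f)$ is the list of the distinct values of $\otp(\ov f(s))$, in order of first appearance.
\end{itemize}
\end{definition}

The following facts are immediate by induction. For each length there are finitely many types and ordered types, and they can be listed. For $M^\sharp$ they are, respectively, all nonempty sets of types of $M$ and all nonempty repetition-free lists of ordered types of $M$. The ordered type of a tuple determines its type, and the type determines which entries are equal. The (ordered) type of a tuple determines that of every tuple formed from its entries. All of this is effective. Ordered types are used only in Appendix~\ref{app:dec}.

A \emph{symmetry} of $M$ is a permutation that preserves types. A \emph{constraint} on a map $h:A\to M$ is a pair $(\ov b,C)$, where $\ov b$ is a tuple over $A$ and $C$ is a set of types. It requires that $\tp(h(\ov b))\in C$.

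\begin{lemma}\label{lem:hom}
Let $M$ be a space.
\begin{enumerate}
\item If $\tp(\ov a)=\tp(\ov b)$, some symmetry maps $\ov a$ to $\ov b$.
\item Let $A$ be a countable set with a family of constraints. Suppose that, for each finite $F\subseteq A$, the constraints on tuples over $F$ can be met together. Then all the constraints can be met together.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By back-and-forth, it suffices to find for each $c$ some $d$ with $\tp(\ov ac)=\tp(\ov bd)$. We use induction on the space. Only $M^\sharp$ needs an argument. Cut $[0,1)$ into equal intervals on which $\ov b$ is constant. For such an interval $I$, let $T_I$ be the set of types $\tp(\ov a(s)c(s))$ for those $s$ with $\tp(\ov a(s))=\tp(\ov b(I))$. Since $\tp(\ov a)=\tp(\ov b)$, each $T_I$ is nonempty, and the union of the $T_I$ is $\tp(\ov ac)$. Cut $I$ into $|T_I|$ equal parts. By induction, we can choose the values of $d$ on these parts so that $\ov bd$ realizes exactly the members of $T_I$.

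(2) Let $A=\{a_1,a_2,\dots\}$. Consider the types $\tp(h(a_1),\dots,h(a_n))$, where $h$ meets the constraints over $\{a_1,\dots,a_n\}$. They form a finitely branching tree with no empty level. By K\H{o}nig's lemma some branch meets every level. Using (1), we realize it one element at a time.
\end{proof}

\begin{definition}
A \emph{template} over a space $M$ is a structure whose domain is a subset of $M$ and such that membership in its domain, and in each of its relations, depends only on types.
\end{definition}

A template is specified by finitely many types. Every symmetry of $M$ restricts to an automorphism of it. Being a homomorphism into a template is a family of constraints, so Lemma~\ref{lem:hom}(2) applies to it.

\begin{proof}[Proof of Proposition~\ref{prop:templates}(1)]
We use induction on $q$, where $x_1,\dots,x_n$ is any list of distinct variables that includes the free ones. For a free second-order variable $X$, we read $X(\ov z)$ and $\neg X(\ov z)$ as atoms over two unrelated symbols $X^+$ and $X^-$. We write $(A,\ov a)$ for $(A,\{a_1\},\dots,\{a_n\})$. Templates with an empty domain are discarded.

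\medskip\noindent\textbf{Base Case.}
For $\top$ take no template. For $\bot$ take one point with all relations full.

For $R(x_{i_1},\dots,x_{i_k})$, let $D$ consist of all subsets $S$ of $\{1,\dots,n\}$, with $P_i^D=\{S:i\in S\}$. Let $R^D$ contain all $(S_1,\dots,S_k)$ except those with $i_l\in S_l$ for every $l$. All other relations are full. If the atom is false, then $b\mapsto\{i:b=a_i\}$ is a homomorphism. Conversely, a homomorphism $h$ has $i\in h(a_i)$ for all $i$, so the atom must be false.

For $x_i=x_j$, take the sets $S$ with $\{i,j\}\not\subseteq S$, with the $P_l$ as before and all other relations full. The same argument applies.

\medskip\noindent\textbf{Inductive Step.}
Let $\cD$ and $\cD'$ be the sets for $q$ and $q'$. For $q\land q'$ take $\cD\cup\cD'$. For $q\lor q'$ take the direct products $D\times D'$ with $D\in\cD$ and $D'\in\cD'$.

\emph{The case $\exists x_{n+1}q$.} Let $M_D$ be the space of $D$. For each nonempty $\mathcal E\subseteq\cD$ we define a template $D_{\mathcal E}$ over $\prod_{D\in\mathcal E}M_D^\sharp$. Its elements are the families $(f_D)_{D\in\mathcal E}$ such that
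\begin{itemize}
\item all values of $f_D$ lie in the domain of $D$, and
\item $f_D(s)\in P_{n+1}^D$ for some $D$ and some $s$.
\end{itemize}
A relation other than $P_{n+1}$ holds in $D_{\mathcal E}$ if it holds at every $D$ and every $s$. These conditions depend only on types.

Suppose $(A,\ov a)\to D_{\mathcal E}$, and let $b\in A$. Choose $D$ and $s$ at which the image of $b$ lies in $P^D_{n+1}$. Evaluation at $D$ and $s$ gives $(A,\ov ab)\to D$, so $q(\ov ab)$ is false.

Conversely, suppose $q(\ov ab)$ is false for all $b$. Choose homomorphisms $h_b:(A,\ov ab)\to D_b\in\cD$ and put $\mathcal E=\{D_b:b\in A\}$. Let $F\subseteq A$ be finite. For each $D\in\mathcal E$, take a finite nonempty list of maps $h_b$ with $D_b=D$ that includes all those with $b\in F$. Send $c\in F$ to the family whose $D$-component runs through the listed values $h_b(c)$ on equal intervals. This is a homomorphism from the substructure on $F$ to $D_{\mathcal E}$. By Lemma~\ref{lem:hom}(2), $(A,\ov a)\to D_{\mathcal E}$.

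\emph{The case $\forall Xq$.} Let $X$ have arity $k$. Call a tuple over $D\in\cD$ \emph{covered} if every $k$-tuple formed from its entries lies in $X^+$ or in $X^-$. Obtain $\widehat D$ from $D$ by keeping only the covered elements, keeping only the covered tuples in each relation, and forgetting $X^+$ and $X^-$. We take the templates $\widehat D$.

Suppose $q(\ov a)$ is false for some value of $X$. Let $X^+$ be this value and $X^-$ its complement. We get a homomorphism into some $D\in\cD$. All tuples in its image are covered, so it is a homomorphism into $\widehat D$.

Conversely, let $h:(A,\ov a)\to\widehat D$. Interpret $X^+$ in $A$ as the preimage of $X^+$ under $h$. Interpret $X^-$ as the preimage of $X^-$, minus the tuples already in $X^+$. Then $h$ is a homomorphism into $D$, so $q(\ov a)$ is false under this interpretation. Every $k$-tuple whose entries occur together in a fact of $A$ lies in exactly one of $X^+$ and $X^-$. All literals of $X$ are guarded. So $q(\ov a)$ remains false when $X^-$ is replaced by the complement of $X^+$, which means that $\forall Xq$ is false of $\ov a$.
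\end{proof}

We prove part (2) in a stronger form. A \emph{definable constraint} is a pair $(\xi,C)$, where $\xi(\ov z)$ is a \GNSO-formula of the form $R(\ov z)\land\xi'$ and $C$ is a set of types of length $|\ov z|$. It stands for all constraints $(\ov b,C)$ such that $\xi(\ov b)$ holds. The formula $\xi'$ may have further free variables, first- or second-order, which we call parameters.

\begin{lemma}\label{lem:no}
For every space $M$ and every finite set $\Gamma$ of definable constraints, there is a \GNSO-formula $\NO_M(\Gamma)$, with only the parameters free, that holds in $A$ exactly when no map $A\to M$ meets $\Gamma$. It is positive if the formulas in $\Gamma$ are.
\end{lemma}

\begin{proof}
Let $\Gamma=\{(\xi_i,C_i)\}_i$. For a fixed $M$, it is enough to treat the case where each $C_i$ is a singleton. Indeed, take fresh variables $X_{i,t}$ for $t\in C_i$, and let $\Gamma_1$ consist of the pairs $(\xi_i\land X_{i,t}(\ov z),\{t\})$. Then $\NO_M(\Gamma)$ can be taken to be
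\[\forall\ov X\Big(\NO_M(\Gamma_1)\lor\bigvee_i\exists\ov z\big(\xi_i\land\bigwedge_{t\in C_i}\neg X_{i,t}(\ov z)\big)\Big),\]
where each literal is guarded by the leading atom of $\xi_i$. So let $C_i=\{t_i\}$. We use induction on $M$.

If $M$ is a finite set, each $t_i$ is a tuple of elements. No map exists exactly when some element is assigned two values. This is expressed by the disjunction of the formulas $\exists\ov z\,\ov z'(\xi_i(\ov z)\land\xi_j(\ov z')\land z_l=z'_m)$ for which the $l$-th entry of $t_i$ differs from the $m$-th entry of $t_j$.

For a product, take the disjunction of the formulas for the two factors.

For $M^\sharp$, each $t_i$ is a set of types of $M$, so $\Gamma'=\{(\xi_i,t_i)\}_i$ is a set of definable constraints for $M$. We claim that a map into $M^\sharp$ meeting $\Gamma$ exists if and only if the following holds: for all $i$, all $t\in t_i$ and all $\ov b$ satisfying $\xi_i$, some map into $M$ meets $\Gamma'$ and gives $\ov b$ the type $t$.

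For the forward direction, evaluate at a suitable point of $[0,1)$. For the converse, fix a finite $F\subseteq A$. Take one such map for each triple $(i,t,\ov b)$ with $\ov b$ over $F$, and place these maps side by side on equal intervals. Every $\ov b$ over $F$ that satisfies $\xi_i$ then receives exactly the type $t_i$. Lemma~\ref{lem:hom}(2) finishes the claim. So we may take
\[\bigvee_i\bigvee_{t\in t_i}\exists\ov u\big(\xi_i(\ov u)\land\NO_M(\Gamma'\cup\{(\xi_i(\ov z)\land\ov z=\ov u,\{t\})\})\big).\qedhere\]
\end{proof}

Proposition~\ref{prop:templates}(2) is the case where $\Gamma$ pairs each atom $R(\ov z)$, including $U(z)$, with the set of types occurring in $R^D$.

\section{Proof of Theorem~\ref{thm:main}: Interpolation}\label{app:cip}

Let $\varphi(\ov x)\models\psi(\ov x,\ov y)$, where $\ov x$ lists the common free variables. (Any other free variables of $\varphi$ can be quantified existentially.) Let $\sigma$ be the common signature.

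Put $\Theta_1=\Theta_\varphi$. Obtain $\Theta_2$ from $\Theta_\psi$ as follows. Take a fresh unary symbol $P_v$ for each variable $v$ in $\ov x\ov y$. Add the disjunct
\begin{equation}\label{eq:deny}
\exists\ov x\ov y\big(\psi^\circ\land\textstyle\bigwedge_vP_v(v)\big)
\end{equation}
to the denied sentence, and add the demand $\forall z(U(z)\to\exists vP_v(v))$ for each $v$ in $\ov y$. We choose the fresh symbols so that the signatures $\sigma_1$ and $\sigma_2$ of the two sides intersect in $\sigma$.

Let $\neg p_i$ be the denial of $\Theta_i$, and let $\cD_i$ be the set of templates for $p_i$. Fix $D_1\in\cD_1$ and $D_2\in\cD_2$, over spaces $M_1$ and $M_2$. An \emph{$i$-model} is a pair $(A,h)$ with $A\models\Theta_i$ and $h:A\to D_i$ a homomorphism. A fact $(R,\ov b)$ is \emph{shared} if $R\in\sigma$. Recall that this includes $R=U$.

\begin{definition}
A \emph{label} is a triple $(R,t_1,t_2)$, where $R\in\sigma$ and $t_i$ is a type of $M_i$ whose length is the arity of $R$. A \emph{separator} for it is a \GNSO-formula $\xi(\ov z)$ over $\sigma$ such that
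\begin{itemize}
\item $\xi(\ov b)$ is true for every fact $(R,\ov b)$ of a $1$-model $(A,h)$ with $\tp(h(\ov b))=t_1$, and
\item $\xi(\ov b)$ is false for every fact $(R,\ov b)$ of a $2$-model $(A,h)$ with $\tp(h(\ov b))=t_2$.
\end{itemize}
A label with no separator is \emph{inseparable}.
\end{definition}

Inseparability is symmetric in the two sides, because we can replace $\xi$ by $R(\ov z)\land\neg\xi$.

\begin{definition}
An \emph{$i$-piece} is a triple $(A,h_1,h_2)$ such that $(A,h_i)$ is an $i$-model, the other map $h_{3-i}$ is a homomorphism from the $\sigma$-reduct of $A$ to that of $D_{3-i}$, and the label $(R,\tp(h_1(\ov b)),\tp(h_2(\ov b)))$ of every shared fact $(R,\ov b)$ is inseparable.
\end{definition}

Choose a separator for each of the finitely many labels that have one. Let $\xi_{R,t}$ be the disjunction of those chosen for labels of the form $(R,t_1,t)$. Call a map $g:A\to M_2$ \emph{admissible} if it is a homomorphism from the $\sigma$-reduct of $A$ to that of $D_2$, and no shared fact $(R,\ov b)$ satisfies $\xi_{R,\tp(g(\ov b))}(\ov b)$. The definitions give:
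\begin{enumerate}
\item[(a)] If $(A,h)$ is a $2$-model, then $h$ is admissible.
\item[(b)] If $(A,h)$ is a $1$-model and $g$ is admissible, then $(A,h,g)$ is a $1$-piece.
\item[(c)] Admissibility is a finite set of definable constraints over $\sigma$. Namely, $R(\ov z)$ is paired with the types in $R^{D_2}$, and $R(\ov z)\land\xi_{R,t}$ is paired with the types other than $t$.
\end{enumerate}

\begin{lemma}\label{lem:pieces}
Every inseparable label is the label of a shared fact in some $1$-piece, and of a shared fact in some $2$-piece.
\end{lemma}

\begin{proof}
Let $(R,t_1,t_2)$ be inseparable. By (c) and Lemma~\ref{lem:no}, there is a formula $\xi(\ov u)$ over $\sigma$ saying that no admissible map meets the further constraint $(R(\ov z)\land\ov z=\ov u,\{t_2\})$. By (a), $\xi$ satisfies the second condition on separators. It must therefore violate the first. So there are a $1$-model $(A,h)$, a fact $(R,\ov b)$ with $\tp(h(\ov b))=t_1$, and an admissible $g$ with $\tp(g(\ov b))=t_2$. By (b), $(A,h,g)$ is the required $1$-piece. The other half follows by symmetry.
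\end{proof}

\begin{lemma}\label{lem:joint}
Suppose that a piece exists. Let $J$ be the $(\sigma_1\cup\sigma_2)$-structure on a subset of $M_1\times M_2$ whose facts are the images, under $(h_1,h_2)$, of all facts of all pieces $(A,h_1,h_2)$. Then $J\models\Theta_1\cup\Theta_2$, and the $i$-th projection is a homomorphism from the $\sigma_i$-reduct of $J$ to $D_i$.
\end{lemma}

\begin{proof}
A $\sigma_i$-fact of $J$ comes from a fact of an $i$-piece or from a shared fact of a piece of the other kind. In both cases $h_i$ maps that fact to a fact of $D_i$. So the $i$-th projection is a homomorphism, and $J\models\neg p_i$ by Proposition~\ref{prop:templates}.

Next, every $\sigma_i$-fact $(R,\ov c)$ of $J$ comes from an $i$-piece. This is clear unless the fact is shared. If it is shared, the types of the two projections of $\ov c$ form an inseparable label. By Lemma~\ref{lem:pieces}, some $i$-piece has a fact $(R,\ov b)$ with that label. By Lemma~\ref{lem:hom}(1), we can compose its two maps with symmetries so that $\ov b$ is sent to $\ov c$. The result is again an $i$-piece.

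Now consider a demand $\forall\ov z(R(\ov z)\to r)$ of $\Theta_i$ and a fact $(R,\ov c)$ of $J$. This fact is the image of a fact $(R,\ov b)$ of an $i$-piece, in which $r(\ov b)$ holds. The piece maps homomorphically into $J$, so $r(\ov c)$ holds by Lemma~\ref{lem:prenex}(2).
\end{proof}

By (c) and Lemma~\ref{lem:no}, there is a formula $\vartheta_{D_1,D_2}(\ov x)$ over $\sigma$ saying that no admissible $g$ has $g(x)\in P_x^{D_2}$ for all $x$ in $\ov x$. The extra constraints here pair $U(z)\land z=x$ with the types in $P_x^{D_2}$.

\medskip\par\noindent\textbf{Claim: }
If $(A,h)$ is a $1$-model and $A\models\varphi(\ov a)$, then $A\models\vartheta_{D_1,D_2}(\ov a)$.

\medskip\par\noindent\emph{Proof of claim:}
Otherwise, (b) gives a $1$-piece $(A,h,g)$ in which $g$ sends the entries of $\ov a$ into the corresponding sets $P_x^{D_2}$. Let $\ov c$ be the image of $\ov a$ in the structure $J$ of Lemma~\ref{lem:joint}. Since $A\models\varphi^\circ(\ov a)$, we have $J\models\varphi^\circ(\ov c)$, and so $J\models\varphi(\ov c)$. The demands of $\Theta_2$ provide a tuple $\ov d$ whose entries lie in the sets $P_v^J$ for $v$ in $\ov y$. From $\varphi\models\psi$ we get $J\models\psi(\ov c,\ov d)$, and so $J\models\psi^\circ(\ov c,\ov d)$.

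Applying the second projection, we see that $D_2$ satisfies~\eqref{eq:deny}, and hence $p_2$. But $D_2\to D_2$, so $D_2\not\models p_2$ by Proposition~\ref{prop:templates}. This contradiction proves the claim.

\medskip
We now let the templates vary, and put
\[\vartheta(\ov x):=\bigvee_{D_1\in\cD_1}\ \bigwedge_{D_2\in\cD_2}\vartheta_{D_1,D_2}(\ov x).\]
Suppose $A\models\varphi(\ov a)$. Expand $A$ to a model of $\Theta_1$. It maps into some $D_1\in\cD_1$, so the claim gives $A\models\vartheta(\ov a)$.

Suppose $B\not\models\psi(\ov b,\ov b')$. Expand $B$ to a model of $\Theta_\psi$, and interpret each $P_v$ as the singleton containing the value of $v$. This is a model of $\Theta_2$, so it has a homomorphism into some $D_2\in\cD_2$. By (a), this map shows that $\vartheta_{D_1,D_2}(\ov b)$ is false, whatever $D_1$ is. Hence $B\not\models\vartheta(\ov b)$.

Thus $\varphi\models\vartheta\models\psi$, and $\vartheta$ is an interpolant. \qed

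\section{Proof of Theorem~\ref{thm:main}: Decidability}\label{app:dec}

Write $[n]=\{1,\dots,n\}$. A surjection $s:[N]\to[n]$ is \emph{rigid} if $\min s^{-1}(1)<\dots<\min s^{-1}(n)$. We use the dual Ramsey theorem~\cite{GR}:

\begin{quote}
For all $m\leq n$ and $k$ there is an $N$ such that, for every $k$-colouring of the rigid surjections $[N]\to[m]$, there is a rigid $s:[N]\to[n]$ for which all $g\circ s$, with $g:[n]\to[m]$ rigid, have the same colour.
\end{quote}

The \emph{record} of a word is the list of its distinct letters in order of first appearance. A word $u$ of length $n$ is uniquely of the form $\rho\circ g$, where $\rho$ is its record and $g$ is rigid. Rigid surjections are closed under composition, so $u\circ s$ has the same record as $u$ when $s$ is rigid. Applying the theorem once for each possible record, we obtain:

\begin{enumerate}
\item[$(*)$] For every finite alphabet $T$ and all $n,k$, there is an $N$ such that every $k$-colouring of $T^N$ admits a rigid $s:[N]\to[n]$ for which the colour of $u\circ s$, for $u\in T^n$, depends only on the record of $u$.
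\end{enumerate}

\begin{lemma}\label{lem:ramsey}
Let $M$ be a space, let $F\subseteq M$ be finite, and let $c$ be a colouring of $M^r$ with $k$ colours. There is a map $e:F\to M$ that preserves the ordered types of all tuples and such that $c(e(\ov a))$, for $\ov a\in F^r$, depends only on $\otp(\ov a)$.
\end{lemma}

\begin{proof}
Call such a map \emph{canonical}. If the lemma holds for $M$, then by compactness there is, for given $F,r,k$, a finite $F'\subseteq M$ such that every $k$-colouring of $(F')^r$ has a canonical map $F\to F'$. We use induction on the space. For a finite set, the inclusion is canonical.

\emph{Products.} Suppose the lemma holds for $M_1$ and $M_2$. We may assume $F=F_1\times F_2$. Choose $F_1'$ for $F_1$, $r$ and $k^{|F_2|^r}$ colours. Colour $\ov b\in M_2^r$ by the function $c(\cdot,\ov b)$ on $(F_1')^r$, and let $e_2:F_2\to M_2$ be canonical for this colouring. Then colour $\ov a\in(F_1')^r$ by the function $\ov b\mapsto c(\ov a,e_2(\ov b))$ on $F_2^r$, and let $e_1:F_1\to F_1'$ be canonical for it. The colour $c(e_1(\ov a),e_2(\ov b))$ is unchanged if we replace either $\ov a$ or $\ov b$ by a tuple of the same ordered type. So $e_1\times e_2$ is canonical.

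\emph{The space $M^\sharp$.} Identify a word over $M$ with the function that runs through its letters on equal intervals. Then $F\subseteq F_0^n$ for some $n$ and some finite $F_0\subseteq M$. Let $T$ be the set of ordered types of $r$-tuples of $M$, and take $N$ from $(*)$.

By the product case, the lemma holds for the space $M^N$. In that space, the ordered type of a tuple is the word of its coordinatewise ordered types. Through our identification, $c$ colours the $r$-tuples of $M^N$. Let $e':F_0^N\to M^N$ be canonical for this colouring. Then $c\circ e'$ induces a partial colouring of $T^N$, which we extend arbitrarily. Take $s$ from $(*)$ and put $e(f)=e'(f\circ s)$.

Let $\ov f$ be a tuple over $F$, and let $u$ be its word of coordinatewise ordered types. The corresponding word for $e(\ov f)$ is $u\circ s$. Both words have the record $\otp(\ov f)$, so $e$ preserves ordered types. If $\ov f$ has length $r$, then $c(e(\ov f))$ is the colour of $u\circ s$, which depends only on that record.
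\end{proof}

\begin{lemma}\label{lem:check}
It is decidable whether a given template is a model of a given theory.
\end{lemma}

\begin{proof}
Let $D$ be a template over $M$. We first decide whether $D\models p$ for a positive sentence $p$. Write $p$ as $\forall\ov S\exists y_1\dots y_m\chi$. By adding dummy arguments and variables, we may assume that all members of $\ov S$ have the same arity $r\leq m$.

Suppose $(D,\ov S)\models\forall\ov y\neg\chi$. Colour each tuple in $M^r$ by the set of relations in $\ov S$ that contain it. Let $F$ be finite and realize all ordered types of length $m$, and hence all those of length $r$. Let $e:F\to M$ be canonical. For each $S$, let $S'$ contain those $\ov b\in D^r$ such that $e(\ov a)\in S$ for some, equivalently all, $\ov a\in F^r$ with $\otp(\ov a)=\otp(\ov b)$.

Given $\ov b\in D^m$, choose $\ov a\in F^m$ of the same ordered type. Then $e(\ov a)\in D^m$, and $\ov b$ satisfies the same atoms in $(D,\ov S{}')$ as $e(\ov a)$ does in $(D,\ov S)$. So $(D,\ov S{}')\models\forall\ov y\neg\chi$.

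Thus, if $p$ is false in $D$, this is witnessed by relations that depend only on ordered types. There are finitely many such choices. Each can be checked by going through the ordered types of length $m$.

This handles the denial. For a demand $\forall\ov z(R(\ov z)\to q)$, recall from Lemma~\ref{lem:hom}(1) that tuples of the same type are related by an automorphism. So for each type $t$ in $R^D$, it suffices to test the sentence $\exists\ov z(T(\ov z)\land q)$ in the expansion of $D$ in which $T$ is the set of tuples of type $t$.
\end{proof}

We can now finish the proof of the main result.

\thmmain*

\begin{proof}
CIP was shown in Appendix~\ref{app:cip}. An entailment $\varphi(\ov x)\models\psi(\ov x)$ fails exactly when the sentence
\[\textstyle\exists\ov x\big(\varphi\land\bigwedge_iP_i(x_i)\big)\land\neg\exists\ov x\big(\psi\land\bigwedge_iP_i(x_i)\big)\]
is satisfiable, where the $P_i$ are fresh. The negation of a sentence can be guarded by $U$. So it suffices to decide satisfiability of a sentence $\varphi$.

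Let $\Theta$ be $\Theta_\varphi$ together with the demand $\forall z(U(z)\to\varphi^\circ)$. Then $\varphi$ is satisfiable if and only if $\Theta$ is. Let $\cD$ be the set of templates for its denial $\neg p$.

Suppose $A\models\Theta$. There is a homomorphism $h$ from $A$ to some $D\in\cD$, over a space $M$. Let $J$ be the structure whose facts are the images of the facts of $A$ under the maps $\gamma\circ h$, where $\gamma$ ranges over the symmetries of $M$. By Lemma~\ref{lem:hom}(1), $J$ is a template over $M$. The inclusion shows $J\to D$, so $J\models\neg p$. Every fact of $J$ is the image of a fact of $A$ under a homomorphism $A\to J$, so $J$ also satisfies the demands.

Hence $\Theta$ is satisfiable if and only if it holds in a template over the space of some member of $\cD$. There are finitely many such templates, and Lemma~\ref{lem:check} tests each of them.
\end{proof}

\section{Proof of Theorem~\ref{thm:least}}\label{app:least}

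From here on, structures are arbitrary. When we say that $L$ expresses a formula with free second-order variables, we read these as relation symbols. Let $L$ satisfy the four conditions of the theorem.

\begin{lemma}\label{lem:forall}
If $L$ expresses a positive formula $r$, possibly with free second-order variables, then $L$ expresses $\forall Xr$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prenex}(1), $\forall Xr$ is equivalent to some $\forall\ov S\exists\ov y\chi(\ov x,\ov y)$. Add a dummy variable to $\ov x$ if it is empty. For a fresh symbol $G$, put
\[\gamma(\ov x):=\forall\ov S\exists\ov y\big(G(\ov x,\ov y)\land\chi\big).\]
Then $\exists G\gamma\equiv\forall Xr$, since $G$ may be taken to be the full relation.

\medskip\par\noindent\textbf{Claim: } $L$ expresses $\gamma$.

\medskip\par\noindent\emph{Proof of claim:}
Consider a literal $\neg Y(\ov z)$ of $\chi$ in which $Y$ is free. We may replace it by a fresh atom $N(\ov x,\ov y)$, and afterwards substitute the self-guarded formula $G(\ov x,\ov y)\land\neg Y(\ov z)$ for $N$. So assume that only $\ov S$-atoms are negated, and put $\chi$ in disjunctive normal form.

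Give each $S$ the variables $\ov x$ as extra arguments. For each disjunct, form a rule. Its body consists of $G(\ov x,\ov y)$ and the unnegated atoms of the disjunct. Its head consists of $\Goal(\ov x)$ and the atoms that are negated in the disjunct.

A model of the rules in which $\Goal(\ov a)$ is false gives relations $S(\ov a,\cdot)$ that refute $\gamma(\ov a)$. Conversely, relations that refute $\gamma(\ov a)$ give such a model, if we make $\Goal$ true of all tuples other than $\ov a$. So the rules define $\gamma$, and the claim is proved.

\medskip
We have $\gamma\models r$. Let $\vartheta\in L$ be an interpolant. It contains neither $G$ nor $X$, so $\exists G\gamma\models\vartheta\models\forall Xr$. The two ends are equivalent, and therefore $\vartheta\equiv\forall Xr$.
\end{proof}

\thmleast*

\begin{proof}
First let $q$ be positive. Rename its bound variables apart, and take a fresh unary second-order variable $P_x$ for each first-order variable $x$. We extend the binding operation of~\cite{CC23} to positive formulas. If $\lambda$ is an atom or a guarded literal with variables $x_1,\dots,x_k$, put
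\[\bind(\lambda)=\exists x_1\dots x_k\big(\lambda\land\textstyle\bigwedge_iP_{x_i}(x_i)\big).\]
Let $\bind$ fix $\top$ and $\bot$ and commute with $\land$, $\lor$ and $\forall X$. Finally, put
\[\bind(\exists yq)=\exists y\forall P_y\big(\neg P_y(y)\lor\bind(q)\big).\]
By induction, $\bind(q)$ has no free first-order variables, is monotone in each free $P_x$, and agrees with $q$ when each free $P_x$ denotes $\{x\}$. In the step for $\exists y$, monotonicity shows that $P_y=\{y\}$ is the only value that matters. For the same reason,
\[q(\ov x)\equiv\forall P_{x_1}\dots\forall P_{x_n}\big(\textstyle\bigvee_i\neg P_{x_i}(x_i)\lor\bind(q)\big).\]
The right-hand side is a positive formula in which every block of existential quantifiers is guarded, either by an atom of $\lambda$ or by $y=y$. So $L$ expresses it, by induction on subformulas. Conditions 1 and 2 handle every step except $\forall X$, and Lemma~\ref{lem:forall} handles that one.

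An arbitrary \GNSO-formula arises from a positive one by substituting its outermost subformulas $\alpha\land\neg\psi$ for fresh relation symbols. These subformulas are self-guarded and have no free second-order variables. The theorem follows from conditions 2 and 3, by induction on the nesting of negations.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}

\thmuniform*

\begin{proof}
Let $w$ be a finite or infinite word over $\{a_1,b_1,a_2,b_2\}$. Let $w|_j$ be the word over $\{a,b\}$ spelled by its letters of index $j$. We represent $w$ by a structure $W_w$ on its positions. It has a successor relation, one unary predicate per letter, and a predicate $\mathit{Start}$ for position $0$. If $w$ is finite, there is one extra last position, which has no letter and is marked $\mathit{End}$. Let $\sigma$ be this signature.

Two heads $x,y$ can compare $w|_1$ with $w|_2$. Let $\mathit{step}(x,y,x',y')$ say that one of the following happens:
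\begin{itemize}
\item $x$ moves over a letter of index $2$ and $y$ stays;
\item $y$ moves over a letter of index $1$ and $x$ stays;
\item $x$ moves over $c_1$ and $y$ over $c_2$, for the same $c\in\{a,b\}$.
\end{itemize}
Let $\mathit{diff}(x,y)$ say that $x$ carries $c_1$ and $y$ carries $d_2$ with $c\neq d$, or that one head is at $\mathit{End}$ while the other carries a letter of its own index. Both formulas are free of quantifiers and negations.

A \emph{good run} in a $\sigma$-structure is a sequence of steps that begins at a pair $(x,x)$ with $\mathit{Start}(x)$ and either is infinite or reaches $\mathit{diff}$. Homomorphisms preserve good runs. The structure $W_w$ has a good run exactly when $w$ is infinite or $w|_1\neq w|_2$. A $\sigma$-structure has a good run exactly when it expands to a model of the \GFO-sentence
\begin{multline*}
\varphi:=\exists x(\mathit{Start}(x)\land G(x,x))\land\forall xy\big(G(x,y)\to\mathit{diff}\\
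{}\lor\exists x'y'(H(x,y,x',y')\land\mathit{step}\land G(x',y'))\big).
\end{multline*}
Let $\vartheta$ be a uniform interpolant of $\varphi$ for $\sigma$.

Take an instance $(u_i,v_i)_i$ of Post's correspondence problem over $\{a,b\}$. Let $K$ be the regular language of nonempty concatenations of blocks, where the $i$-th block is $u_i$ with index $1$ followed by $v_i$ with index $2$. The instance is solvable if and only if $w|_1=w|_2$ for some $w\in K$.

Fix an automaton for $K$ and use its states as fresh unary predicates. Let the \GFO-sentence $\chi$ say two things. First, some $\mathit{Start}$ element carries the initial state. Second, whenever an element carries a state, either that state is final and the element is marked $\mathit{End}$, or the element has a letter and a successor that match a transition from that state. Each $W_w$ with $w\in K$ expands to a model of $\chi$. Each model of $\chi$ receives a homomorphism from some $W_w$ with $w\in K$ or $w$ infinite.

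If the instance is unsolvable, every model of $\chi$ has a good run. It therefore expands to a model of $\varphi$ and satisfies $\vartheta$. So $\chi\models\vartheta$.

If the instance is solvable, take $w\in K$ with $w|_1=w|_2$. Using one fresh unary predicate for each position of $W_w$, write a \GFO-sentence $\delta$ saying that these predicates partition the domain and define a homomorphism into $W_w$. No model of $\delta$ has a good run. So $\varphi\models\neg\delta$, and hence $\vartheta\models\neg\delta$. But $W_w$ expands to a model of $\chi\land\delta$, so $\chi\not\models\vartheta$.

Thus $\chi\models\vartheta$ if and only if the instance is unsolvable.
\end{proof}

\end{document}
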